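\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\bz{{\mathbb Z}}
\def\bq{{\mathbb Q}}
\def\fp{{\mathbb F}_{p}}
\def\so{{\mathcal O}}
\def\st{{\mathcal T}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fq{{\mathfrak q}}
\def\ra{\rightarrow}
\def\krn{{\rm Ker}\,}
\def\gal{{\rm Gal}}
\def\inv{{\rm inv}}
\def\frob{{\rm Frob}}

\newtheorem*{theorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teorema}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Capitulation kernels of cyclic extensions]{Capitulation kernels of
cyclic extensions and a sharp principal ideal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $F$ be a number field with $r$ archimedean primes, and let $n$ be prime to
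$[F:\bq]$ and to the number of roots of unity in $F$. We prove that a subgroup
$C$ of the class group of $F$ is the capitulation kernel of a cyclic extension
of degree $n$ if and only if $nC=0$ and the order of $C$ divides $n^{r}$. The
group of norms of units can be prescribed at the same time. For every number
field we then determine, up to a factor depending only on the number of roots
of unity, the least degree of a tower of cyclic extensions in which all ideals
become principal. For class groups of a given exponent this degree is linear
in the rank, whereas the degree of the Hilbert class field is exponential.
\end{abstract}

\section{Introduction}

Fix a number field $F$ and a finite set $S$ of primes of $F$ that includes the
archimedean ones. We use $[M]$ for the cardinality of a finite set $M$, and we
put $r=[S]$. For a finite extension $K/F$, let $\so_{K,S}$ and $C_{K,S}$ be the
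ring of integers and the class group of $K$ relative to the primes above $S$.
The capitulation problem asks for the kernel of the natural map
$$
j_{K/F}\colon C_{F,S}\ra C_{K,S}.
$$
Let $\mu(F)$ be the group of roots of unity in $F$ and $\mu_{n}(F)$ its
$n$-torsion subgroup.

Chevalley's ambiguous class number formula [3], like its refinements and its
extension to tori by Gonz\'alez-Avil\'es [5, 6], relates $j_{K/F}$ to the
cohomology of the units of $K$. These formulas do not say which kernels occur.
For cyclic extensions, the computation of Herbrand on which Chevalley's formula
rests gives the following classical restriction.

\begin{teorema}
If $K/F$ is cyclic of degree $n$, then $n$ annihilates $\krn j_{K/F}$ and
$$
\big[\krn j_{K/F}\big]\,\big[N_{K/F}(\so_{K,S}^{*}):\so_{F,S}^{*\,n}\big]
\quad\text{divides}\quad n^{r}\,[\mu_{n}(F)].
$$
\end{teorema}

We show that, under a hypothesis on $n$, there is no other restriction. Call
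$n$ {\it admissible} if, for every prime power $p^{k}$ exactly dividing $n$,
\begin{enumerate}
\item[(A1)] $F$ does not contain $\mu_{p}$, and
\item[(A2)] $F(\mu_{p^{k}})$ contains no extension of $F$ of degree $p$ which
is unramified and split at $S$.
\end{enumerate}
Condition (A2) is empty if $k=1$. It also holds if $p\nmid[F:\bq]$, because
some prime of $F$ above $p$ then has absolute ramification index prime to $p$.
So an integer prime to $[\mu(F)]$ is admissible as soon as it is squarefree or
prime to $[F:\bq]$. For a quadratic field other than $\bq(\sqrt{-3})$, every
odd integer is admissible.

\begin{theorem}
Let $n>1$ be admissible. Let $C$ be a subgroup of $C_{F,S}$ and let $A$ be a
subgroup of $\so_{F,S}^{*}$ containing $\so_{F,S}^{*\,n}$. There is a cyclic
extension $K/F$ of degree $n$ with
$$
\krn j_{K/F}=C\qquad\text{and}\qquad N_{K/F}(\so_{K,S}^{*})=A
$$
if and only if $nC=0$ and $[C]\,[A:\so_{F,S}^{*\,n}]$ divides $n^{r}$. In that
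case $K$ can be chosen to split completely at any given finite set of primes,
so there are infinitely many such $K$.
\end{theorem}

For example, the odd part of the class group of an imaginary quadratic field
capitulates in a {\it cyclic} extension whose degree is its order, and in no
cyclic extension of smaller degree.

Our second result concerns the principal ideal theorem, and it needs no
hypothesis. Write a nontrivial subgroup $C$ of $C_{F,S}$ as
$\bz/e_{1}\oplus\dots\oplus\bz/e_{d}$, where $e_{i+1}\mid e_{i}$ and
$e_{d}>1$, and put
$$
Q(C)=\max\Big(e_{1},\ \max_{1\leq i\leq d}\frac{i\,e_{i}}{r}\Big).
$$
Let $D(C)$ be the least degree of an extension of $F$ which is a tower of
cyclic extensions and in which $C$ capitulates.

\begin{teorema}
For every $F$, $S$ and $C\neq0$,
$$
\tfrac{1}{4}\,Q(C)\ \leq\ D(C)\ \leq\ 2\,[\mu(F)]\,Q(C).
$$
\end{teorema}

For $C=C_{F,S}$, Furtw\"angler's theorem [4] gives only the upper bound
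$e_{1}e_{2}\cdots e_{d}$.

Most earlier work on capitulation concerns unramified extensions. Suzuki [18]
proved that the degree of an unramified abelian extension divides the order of
its kernel, and Gruenberg and Weiss [9] studied the possible kernels by group
theory. Kernels of given ramified extensions are studied in [1, 5, 16]. The
existence theorems closest to ours are those of Gras [7], Kurihara [10] and
Bosca [2]. They principalize ideals in composita with abelian extensions of a
subfield, taking the degree sufficiently large, and they do not prescribe the
kernel. Gras [8] gives sufficient conditions for capitulation in a totally
ramified cyclic $p$-extension, in terms of the class group of the top field.
We know of no earlier determination of the kernels that occur over a fixed
field, and of no earlier upper bound for $D(C)$ that is linear in the rank.

The proof, in Section 3, builds $K$ one layer of prime degree at a time. Two of
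its tools are borrowed. Changing a Selmer group by twisting at an auxiliary
prime is a method of Mazur and Rubin [11]. The pairing of Lemma 3.4 is of
Cassels--Tate type (see [14]), and the control of such pairings by Frobenius
elements goes back to R\'edei [15] and was developed by Smith [17]; see also
[13, \S4]. Theorem 1.2 is proved in Section 4.

\section{Preliminaries}

For a finite extension $E$ of $F$, let $G_{E}$ be its absolute Galois group. An
{\it ideal} of $E$ is a fractional ideal of $\so_{E,S}$. We write $E^{*}/m$ for
$E^{*}/E^{*m}$. A character of $G_{E}$ is {\it trivial at $w$} if it vanishes
on the decomposition groups at $w$. For $x\in E_{w}^{*}$ and a character
$\psi$, let $(x,\psi)_{w}$ be the value of $\psi$ on the local Artin symbol of
$x$. If $p\psi=0$, this is $\inv_{w}(x\cup\psi)$ up to a fixed sign, where $x$
is viewed in $H^{1}(E_{w},\mu_{p})$. The {\it product formula} says that
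$\sum_{w}(x,\psi)_{w}=0$ for $x\in E^{*}$. For class field theory we refer to
[19].

Let $K/F$ be cyclic of degree $n$, with group $G$ generated by $\sigma$, and
let $n_{v}$ be its local degree at $v$. Call $\beta\in K^{*}$ {\it ambiguous}
if the ideal $(\beta)$ is fixed by $G$. Let $U(K/F)$ be the group of ambiguous
numbers, and define two subgroups of $F^{*}/n$:
$$
V(K/F)=N_{K/F}(U(K/F))/F^{*n},
$$
$$
H_{n}(F)=\{a\in F^{*}\colon (a)\text{ is the $n$-th power of an ideal}\}/F^{*n}.
$$
By Hilbert's Theorem 90, $\beta\mapsto\beta^{\sigma-1}$ identifies
$M=U(K/F)/F^{*}$ with the group of $S$-units of $K$ of norm one. This is the
group of integral points of the norm torus that appears in [6, \S4].

\begin{lemma}
The norm induces an isomorphism $M_{G}\simeq V(K/F)$, and
$$
[V(K/F)]=[\mu_{n}(F)]\prod_{v\in S}\frac{n}{n_{v}}.
$$
\end{lemma}

\begin{proof}
Suppose that $\beta$ is ambiguous and $N\beta=y^{n}$ with $y\in F^{*}$. Then
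$\beta=y\delta^{\sigma-1}$ for some $\delta\in K^{*}$. The ideal
$(\delta)^{\sigma-1}$ is fixed by $G$ and has trivial norm, so it is trivial
and $\delta$ is ambiguous. This gives the isomorphism.

The Herbrand quotient of $\so_{K,S}^{*}$ is $n^{-1}\prod_{v\in S}n_{v}$
[19, Theorem 8.3]. That of $N(\so_{K,S}^{*})$ is $n^{r-1}$. Hence that of $M$
is $n^{-r}\prod_{v\in S}n_{v}$. Since the norm is zero on $M$, this quotient
equals $[M^{G}]/[M_{G}]$. Finally, $M^{G}\simeq\mu_{n}(F)$.
\end{proof}

The map which sends $a$ to the class of $\fa$, where $(a)=\fa^{n}$, carries
$H_{n}(F)$ onto the $n$-torsion of $C_{F,S}$. Its kernel is
$\so_{F,S}^{*}/n$.

\begin{lemma}
This map induces an exact sequence
$$
1\ra N_{K/F}(\so_{K,S}^{*})/\so_{F,S}^{*\,n}\ra V(K/F)\cap H_{n}(F)\ra
\krn j_{K/F}\ra0.
$$
\end{lemma}

\begin{proof}
If $\beta$ is ambiguous, then $(N\beta)=(\beta)^{n}$ as ideals of $K$. So
$(N\beta)=\fa^{n}$ implies that $\beta$ generates $\fa\so_{K,S}$. Conversely, a
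generator $\beta$ of $\fa\so_{K,S}$ is ambiguous, and $(N\beta)=\fa^{n}$. The
ideal $\fa$ is principal exactly when $\beta\in F^{*}\so_{K,S}^{*}$.
\end{proof}

Theorem 1.1 follows from these two lemmas, and so does the ``only if'' part of
the Main Theorem.

Auxiliary characters and numbers will come from the next lemma.

\begin{lemma}
Let $\Sigma\supset S$ be a finite set of primes of $F$.
\begin{enumerate}
\item[(a)] Assume that $C_{F,\Sigma}=0$ and that $\Sigma$ contains the primes
dividing $m$. Let $\fq\notin\Sigma$ split completely in
$F(\mu_{m},(\so_{F,\Sigma}^{*})^{1/m})$. Then there is a character
$\xi\colon G_{F}\ra\bz/m$ which is totally ramified at $\fq$, unramified
elsewhere, and trivial at $\Sigma$.
\item[(b)] Let $F_{\Sigma}$ be the maximal abelian extension of $F$ of prime
exponent $p$ which is unramified outside $\Sigma$. Let
$(m_{v})_{v\notin\Sigma}$ be integers, almost all zero, with
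$\prod\frob_{v}^{m_{v}}=1$ in $\gal(F_{\Sigma}/F)$. Then some $b\in F^{*}$ is a
$p$-th power at every prime of $\Sigma$ and satisfies
$v(b)\equiv m_{v}\pmod p$ for all $v\notin\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ray class group of $\so_{F,\Sigma}$ modulo $\fq$ is the multiplicative
group of the residue field modulo the image of $\so_{F,\Sigma}^{*}$. By
hypothesis it has a cyclic quotient of order $m$.

(b) The group $\gal(F_{\Sigma}/F)$ is the quotient of the id\`ele group by
$F^{*}$, the $p$-th powers, and the local units outside $\Sigma$. Apply this to
an id\`ele which is $1$ at $\Sigma$ and has valuations $m_{v}$ elsewhere.
\end{proof}

We will use the Greenberg--Wiles formula [20, Theorem 8.7.9] in the following
case. Let $E$ be a number field not containing $\mu_{p}$. For each prime $w$ of
$E$ let $\Lambda_{w}\subset E_{w}^{*}/p$ be a subgroup, equal to the group of
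unit classes for almost all $w$. Assume that $\Lambda_{w}=E_{w}^{*}/p$ on a set
of $s$ primes which includes the archimedean ones, and that $\Lambda_{w}$ has
index $p$ at all other primes. Put
\begin{align*}
X&=\{x\in E^{*}/p\colon x\in\Lambda_{w}\text{ for all }w\},\\
\Psi&=\{\psi\in H^{1}(E,\fp)\colon(\Lambda_{w},\psi)_{w}=0\text{ for all }w\}.
\end{align*}
The formula reads $[X]/[\Psi]=p^{-1}\prod_{w}[\Lambda_{w}]/[\mu_{p}(E_{w})]$.
Since $[E_{w}^{*}/p]=p\,[\mu_{p}(E_{w})]/\|p\|_{w}$, it gives
\begin{equation}
\dim X-\dim\Psi=s-1.
\end{equation}

Finally, let $\Gamma$ be a cyclic $p$-group and let $B=\fp[\Gamma]$. A finite
$B$-module $M$ is a direct sum of $\dim M^{\Gamma}$ cyclic modules. It is free
if and only if it is injective, and in that case every element of $M^{\Gamma}$
is a trace. Any submodule of a finite free module lies in a free submodule with
the same $\Gamma$-invariants, namely an injective hull.

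\section{Proof of the main theorem}

Until the last step of the proof, $n=p^{k}$ is an admissible prime power. In
particular $p$ is odd. We consider only characters $\chi\colon G_{F}\ra\bz/n$
which are totally ramified at some prime, and trivial at $S$ and at the primes
above $p$. Let $K_{j}(\chi)$ be the field cut out by $\chi$ modulo $p^{j}$.

We first treat a single layer. Fix $\chi$ and $j$ with $1\leq j\leq k$, and put
$$
E=K_{j-1}(\chi),\quad L=K_{j}(\chi),\quad f=p^{j-1},\quad
\Gamma=\gal(E/F),\quad B=\fp[\Gamma].
$$
The restriction of $\chi$ to $G_{E}$, divided by $f$ and reduced modulo $p$, is
a character $\varphi\colon G_{E}\ra\fp$ which cuts out $L$. Let
$\tau\in\gal(L/E)$ satisfy $\varphi(\tau)=1$. By (A1), $L$ does not contain
$\mu_{p}$.

For a prime $w$ of $E$ put $L_{w}=L\otimes_{E}E_{w}$. Let $U_{w}=L_{w}^{*}$ if
$w$ lies above $S$. Otherwise let $U_{w}$ consist of the elements of
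$L_{w}^{*}$ which have the same valuation at all primes above $w$. Put
$\Lambda_{w}=N(U_{w})/E_{w}^{*p}$. Above $S$ this is all of $E_{w}^{*}/p$. At
any other prime it is the group of unit classes if $w$ is unramified in $L$,
and the group of local norms if $w$ is ramified.

Let $X=X(\chi)$ and $\Psi=\Psi(\chi)$ be the groups defined in Section 2 by
these conditions. Both are $B$-modules. A character lies in $\Psi$ if and only
if it is trivial above $S$, unramified wherever $L/E$ is unramified, and
locally a multiple of $\varphi$ wherever $L/E$ is ramified. In particular
$\varphi\in\Psi$.

\begin{lemma}
Let $\st$ be a finite subset of $E^{*}$ and put
$\Omega=E(\mu_{n},\st^{1/n})$.
\begin{enumerate}
\item[(a)] The map $E^{*}/p\ra E(\mu_{n})^{*}/p$ is injective.
\item[(b)] The largest abelian extension of $E$ inside $\Omega$ is
$E(\mu_{n})$.
\item[(c)] No nonzero element of $\Psi$ vanishes on $G_{\Omega}$.
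\end{enumerate}
\end{lemma}

\begin{proof}
Some element of $\gal(E(\mu_{n})/E)$ acts on $\mu_{n}$ by an integer
$\omega\not\equiv1\pmod p$. Hence $H^{1}(\gal(E(\mu_{n})/E),\mu_{p})=0$, which
gives (a). By Kummer theory this element acts on the $p$-group
$\gal(\Omega/E(\mu_{n}))$ by $\omega$, which gives (b).

Suppose that a nonzero $\psi\in\Psi$ vanishes on $G_{\Omega}$. By (b) it cuts
out a subfield of $E(\mu_{n})$. So the cyclic extension $F(\mu_{n})/F$ has a
subextension $F_{1}$ of degree $p$. By (A2), $F_{1}$ is ramified at a prime
above $p$ or is not split at a prime of $S$. That prime splits completely in
$E$. Thus $EF_{1}/E$ has degree $p$ and the same local behaviour, and it is the
field cut out by $\psi$. This is impossible, since $\psi$ is trivial above $S$
and unramified above $p$.
\end{proof}

By part (c) and Chebotarev's theorem, there is a finite set $P$ of primes of
$F$, split completely in $L(\mu_{n})$, such that the only elements of $\Psi$
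which are trivial above $P$ are the multiples of $\varphi$. We may take $P$
disjoint from $S$ and from any other given finite set. Define $X_{P}$ like $X$,
but with no condition above $P$.

\begin{lemma}
\begin{enumerate}
\item[(a)] $V(L/E)$ is a free $B$-submodule of $X$ of rank $r$.
\item[(b)] $X_{P}$ is a free $B$-module.
\item[(c)] If $X$ is free of rank $r+s$, then $\Psi=\fp\varphi\oplus\Psi_{0}$,
where $\Psi_{0}$ is a free $B$-module of rank $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inclusion is clear from the definitions. The module $M=U(L/E)/E^{*}$ is
finitely generated and has no $p$-torsion, because $\mu_{p}\not\subset L$. So
$M\otimes\bz_{p}$ is free over the discrete valuation ring
$$
\bz_{p}[\gal(L/F)]/(1+\tau+\dots+\tau^{p-1})\simeq\bz_{p}[\mu_{p^{j}}].
$$
The quotient of this ring by $\tau-1$ is $B$. By Lemma 2.1, $V(L/E)$ is free
over $B$ and has dimension $rf$.

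(b) Put $t=[P]$. By (1), $X_{P}$ has dimension $(r+t)f$. By (a), applied with
$S\cup P$ in place of $S$, it contains a free module of the same dimension.

(c) Consider the sequence
$$
0\ra X\ra X_{P}\xrightarrow{\ {\rm div}\ }\bigoplus_{w\mid P}\fp\ra
{\rm Hom}(\Psi/\fp\varphi,\fp)\ra0,
$$
where div is given by the valuations modulo $p$, and the next map by evaluation
at Frobenius elements. It is a complex by the product formula. It is exact at
the last term by the choice of $P$, and it is clearly exact at the first two
terms. Since $\dim X=rf-1+\dim\Psi$ by (1), it is exact everywhere. The first
three terms are free, hence injective. So the last term is free of rank $s$,
and $\Psi\ra\Psi/\fp\varphi$ splits.
\end{proof}

Now fix a finite set $\Sigma$ of primes of $F$ which contains $S$ and the
primes above $p$. Fix also a finite subset $\st$ of $E^{*}$. We call $\chi'$ a
{\it modification} of $\chi$ if the following hold.
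\begin{itemize}
\item $\chi'\equiv\chi\pmod f$.
\item $\chi'-\chi$ is trivial at $\Sigma$ and at the primes ramified in $\chi$.
\item If $\fq$ is ramified in $\chi'$ but not in $\chi$, then $\chi'$ maps the
inertia group at $\fq$ onto $f\bz/n\bz$, and the elements of $\st$ are $n$-th
powers at all primes of $E$ above $\fq$.
\end{itemize}
A modification has the same field $E$, and a modification of a modification is
again a modification.

All our modifications are composed of steps of the following kind. Choose a
finite set $\Sigma'\supset\Sigma$ which contains the primes ramified in $\chi$
and satisfies $C_{F,\Sigma'}=0$. Choose a finite $\Gamma$-stable set
$\st'\subset E^{*}$ which contains $\st$, generators of $\so_{F,\Sigma'}^{*}$
and representatives of $X$. Then $\Omega=E(\mu_{n},\st'^{\,1/n})$ is Galois
over $F$. Let $\fq\notin\Sigma'$ split completely in $\Omega$, and let
$\xi\colon G_{F}\ra\bz/n$ be given by Lemma 2.3(a) for $\Sigma'$ and $\fq$.
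Then
\begin{equation}
\chi'=\chi+f\xi
\end{equation}
is a modification of $\chi$. It has $\varphi'=\varphi+\eta$, where $\eta$ is
$\xi$ modulo $p$. The groups $\Lambda_{w}$ change only above $\fq$, where the
elements of $X$ are locally trivial. Hence $X(\chi)\subset X(\chi')$. Moreover,
by the product formula,
\begin{equation}
(z,\eta)_{\fq}=0\quad\text{if $z\in F^{*}$ and $p\mid v(z)$ for all
$v\notin\Sigma'\cup\{\fq\}$.}
\end{equation}

\begin{lemma}
There is a modification $\chi'$ of $\chi$ such that $X(\chi')$ is a free
$B$-module containing $X(\chi)$.
\end{lemma}

\begin{proof}
Assume that $X$ is not free. We will find a modification for which $X(\chi')$
contains $X$ strictly and $X(\chi')^{\Gamma}=X^{\Gamma}$. Since
$\dim X\leq f\dim X^{\Gamma}$, repeating this proves the lemma.

Let $\Sigma_{0}$ be the union of $\Sigma$ and the set of primes ramified in
$\chi$, and take $P$ disjoint from $\Sigma_{0}$. By Lemma 3.2(b) there is a
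free module $Y$ with $X\subset Y\subset X_{P}$ and $Y^{\Gamma}=X^{\Gamma}$.
Choose $y\in Y$ whose class in $Y/X$ is nonzero and $\Gamma$-invariant. Then
${\rm div}(y)$ is nonzero and invariant. So for each $v\in P$ there is an
integer $m_{v}$ with $w(y)\equiv m_{v}\pmod p$ for all $w\mid v$.

Take $\Sigma'\supset\Sigma_{0}\cup P$, and let $\st'$ contain representatives
of $X_{P}$. The element $\prod_{v\in P}\frob_{v}^{m_{v}}$ of
$\gal(F_{\Sigma_{0}}L(\mu_{n})/F)$ is trivial on $L(\mu_{n})$. By Lemma 3.1(b)
and Chebotarev's theorem, there is a prime $\fq\notin\Sigma'$ which splits
completely in $L\Omega$ and whose Frobenius element in $F_{\Sigma_{0}}$ is this
product. Lemma 2.3(b) gives a number $b\in F^{*}$ which is a $p$-th power at
$\Sigma_{0}$. Modulo $p$, its valuation is $1$ at $\fq$, is $-m_{v}$ at
$v\in P$, and is $0$ at all other primes. Define $\chi'$ by (2).

We claim that $yb\in X(\chi')$. The local conditions away from $\fq$ hold by
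construction. Above $\fq$, the element $y$ is locally trivial and
$\varphi'=\eta$, because $\fq$ splits completely in $L$. So the condition there
is $(b,\eta)_{\fq}=0$, which holds by (3). This proves the claim. Since $yb$
has nonzero valuation modulo $p$ above $\fq$, it does not lie in $X$.

Now let $z\in X(\chi')^{\Gamma}$, and let $m$ be its common valuation modulo
$p$ at the primes above $\fq$. Then $zb^{-m}$ lies in $X_{P}^{\Gamma}$, and
${\rm div}(zb^{-m})=m\,{\rm div}(y)$. Hence $zb^{-m}y^{-m}\in X$, so
$zb^{-m}\in Y^{\Gamma}=X^{\Gamma}$. It follows that $m\,{\rm div}(y)=0$.
Therefore $m=0$ and $z\in X^{\Gamma}$.
\end{proof}

Next we define a pairing which detects $V(L/E)$ inside $X$. Let $x\in E^{*}$
represent an element of $X$. By Hasse's norm theorem, $x=N\beta$ for some
$\beta\in L^{*}$. Since $x\in\Lambda_{w}$ for all $w$, we can write
$(\beta)={\mathfrak d}\,\fb^{\tau-1}$ with ${\mathfrak d}$ fixed by $\tau$. The
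ideal $\fb$ is determined by the class of $x$, up to principal ideals and
ideals fixed by $\tau$.

Let $\psi\in\Psi$. Its restriction $\psi_{L}$ to $G_{L}$ is unramified, and it
is trivial above $S$ and at the primes which do not split in $L/E$. So
$\psi_{L}$ is a character of $C_{L,S}$ which kills the ideals fixed by $\tau$.
Therefore
$$
\langle x,\psi\rangle_{\chi}=\psi_{L}(\fb)
$$
defines a bilinear pairing $X\times\Psi\ra\fp$. It is $\Gamma$-invariant
because $L/F$ is abelian. Its left kernel contains $V(L/E)$, since we may take
$\fb=(1)$ when $\beta$ is ambiguous.

To see how this pairing varies with $\chi$, we express it by cochains. Write
$\mu_{p}$ additively. Let $W=\mu_{p}\oplus\mu_{p}$, with the action
$g(u,u')=(gu,\,gu'+\varphi(g)gu)$ of $G_{E}$. A cocycle with values in $W$ is a
pair $(x,b)$ with $dx=0$ and $db=-\varphi\cup x$. We have
$W\simeq\mu_{p}\otimes\fp[\gal(L/E)]/(\tau-1)^{2}$. Thus Kummer theory and
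Shapiro's lemma give homomorphisms
$$
\lambda\colon L^{*}\ra H^{1}(E,W),\qquad
\lambda_{w}\colon L_{w}^{*}\ra H^{1}(E_{w},W),
$$
compatible with localization. The first component of $\lambda_{w}(\beta)$ is
the class of $N\beta$, and $\lambda_{w}(\delta^{\tau-1})=\pm(0,N\delta)$.

We use the same letter for $x\in E^{*}$ and for a Kummer cocycle attached to
it. If $x\in X$ and $\psi\in\Psi$, then the Brauer class $x\cup\psi$ is trivial
everywhere locally. So there is a cochain $c\colon G_{E}\ra\mu_{p}$ with
$dc=x\cup\psi$.

\begin{lemma}
Let $x$, $\psi$ and $c$ be as above. For each $w$, choose $\beta_{w}\in U_{w}$
of norm $x$, and a cocycle $(x,b_{w})$ representing $\lambda_{w}(\beta_{w})$.
Then
$$
\langle x,\psi\rangle_{\chi}
=\varepsilon\sum_{w}\inv_{w}(b_{w}\cup\psi-\varphi\cup c),
$$
where the sign $\varepsilon$ depends only on conventions.
\end{lemma}

\begin{proof}
Choose $\beta\in L^{*}$ of norm $x$, and a cocycle $(x,b)$ representing
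$\lambda(\beta)$. Then $b\cup\psi-\varphi\cup c$ is a global $2$-cocycle, so
its local invariants have sum zero.

Write $\beta=\beta_{w}\delta_{w}^{\tau-1}$ with $\delta_{w}\in L_{w}^{*}$. The
kernel of $H^{1}(E_{w},\mu_{p})\ra H^{1}(E_{w},W)$ is
$\varphi\cup\mu_{p}(E_{w})$. Modulo this kernel, the class of the local cocycle
$b-b_{w}$ is $\pm N\delta_{w}$. Now $\varphi\cup\psi$ is zero at $w$: either
$\varphi$ is trivial at $w$, or $\psi$ is locally a multiple of $\varphi$, and
$\varphi\cup\varphi=0$ because $p$ is odd. Hence
$$
\inv_{w}(b\cup\psi-\varphi\cup c)
=\inv_{w}(b_{w}\cup\psi-\varphi\cup c)\pm(N\delta_{w},\psi)_{w},
$$
with a sign independent of the data. The last term is zero above $S$.
Elsewhere it is the value of $\psi_{L}$ on the ideal of $\delta_{w}$. That
ideal is the $w$-part of $\fb$, up to an ideal fixed by $\tau$. Summing over
$w$ gives the result.
\end{proof}

\begin{lemma}
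Assume that $X$ is free, and let $\Psi_{0}$ be as in Lemma {\rm3.2(c)}. Let
$\Phi\colon X\times\Psi_{0}\ra\fp$ be any $\Gamma$-invariant bilinear form.
Then there is a modification $\chi'$ of $\chi$ such that $X(\chi')=X$,
$\Psi_{0}\subset\Psi(\chi')$, and $\langle\ ,\ \rangle_{\chi'}=\Phi$ on
$X\times\Psi_{0}$.
\end{lemma}

\begin{proof}
Choose $\fp$-bases of $X$ and $\Psi_{0}$, and represent the first by elements
of $E^{*}$. For each pair $(x,\psi)$ of basis elements choose a cochain $c$ as
above. Let $\Omega_{0}\supset L(\mu_{p})$ be a finite Galois extension of $F$
such that all the $x$, $\psi$ and $c$ factor through $\gal(\Omega_{0}/E)$. Let
$\Sigma'$ contain the primes ramified in $\Omega_{0}$ and the primes below the
support of any $x$. Let $\st'$ contain the elements $x$.

By Lemma 3.1(c) there are elements $g\in G_{\Omega}$ such that
\begin{equation}
\varphi(g)=1\qquad\text{and}\qquad\psi(g)=0\ \text{ for all }\psi\in\Psi_{0}.
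\end{equation}
For such a $g$, choose a prime of $\Omega_{0}\Omega$ which is unramified over
$F$, does not lie above $\Sigma'$, and has Frobenius element $g$ over $F$. Let
$\fq$ and $w_{0}$ be the primes of $F$ and $E$ below it. Define $\chi'$ by (2).

\smallskip

{\it The groups $X$ and $\Psi_{0}$.} Since $\Psi_{0}$ is $\Gamma$-stable, (4)
shows that its elements are trivial at all primes above $\fq$. Hence
$\Psi_{0}\subset\Psi(\chi')$.

Let $z\in X(\chi')^{\Gamma}$. As $\mu_{p}(E)$ is trivial,
inflation--restriction shows that $z$ is represented by an element of $F^{*}$.
By (3), $(z,\eta)_{\fq}=0$. The local condition $(z,\varphi+\eta)_{w_{0}}=0$
then gives $w_{0}(z)\varphi(g)=0$ in $\fp$. So $z$ is a unit class at $\fq$,
and $z\in X$. Thus $X(\chi')$ contains the injective module $X$ and has the
same invariants. Therefore $X(\chi')=X$.

\smallskip

{\it The pairing.} We apply Lemma 3.4 to both $\chi$ and $\chi'$. Above
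$\Sigma'$, the characters $\varphi$ and $\varphi'$ agree on decomposition
groups. We can make the same local choices there, so the local terms agree. At
the primes not above $\Sigma'$ we can take $\beta_{w}$ to be a unit, except for
$\chi'$ at the primes above $\fq$. The local $2$-cocycle is then inflated from
the Galois group of the residue field, so its invariant is zero. Finally, let
$w\mid\fq$. Then $\psi$ is trivial at $w$, and $c$ restricts to an unramified
homomorphism. The local term for $\chi'$ is therefore
$-\varepsilon\,\inv_{w}(\eta\cup c)$.

Fix an isomorphism $\iota\colon\mu_{p}\ra\fp$. As $\eta$ is ramified at $\fq$,
we may multiply $\xi$ by a unit so that
$-\varepsilon\,\inv_{w_{0}}(\eta\cup h)=\iota\,h(g)$ for every unramified
homomorphism $h$ from the decomposition group at $w_{0}$ to $\mu_{p}$. Lift
each $\gamma\in\Gamma$ to an element of $G_{F(\mu_{p})}$, again written
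$\gamma$. Since $\eta$ is a character of $G_{F}$, conjugation by $\gamma$ gives
the same normalization at $\gamma w_{0}$. We obtain
\begin{equation}
\langle x,\psi\rangle_{\chi'}=\langle x,\psi\rangle_{\chi}
+\sum_{\gamma\in\Gamma}\iota\,c(\gamma g\gamma^{-1})
\end{equation}
for each pair of basis elements.

\smallskip

{\it The choice of $g$.} Fix one element $g_{0}\in G_{\Omega}$ satisfying (4),
and let $\Phi_{0}$ be the resulting $\Gamma$-invariant pairing on
$X\times\Psi_{0}$. On $G_{E(\mu_{n})}$ we have
$$
c(gg')=c(g)+c(g')-x(g)\psi(g'),
$$
and $x$ vanishes on the normal subgroup $G_{\Omega}$. So $c$ is a homomorphism
on $G_{\Omega}$.

Let $g_{1}\in G_{\Omega}$ and $g_{2}\in G_{E(\mu_{n})}$, and put
$h=g_{1}g_{2}g_{1}^{-1}g_{2}^{-1}$. Then $h\in G_{\Omega}$, and
$$
c(h)=c(g_{1}g_{2})-c(g_{2}g_{1})=x(g_{2})\psi(g_{1}).
$$
The same formula applies to the conjugates of $g_{1}$ and $g_{2}$. Replacing
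$g$ by $gh$ preserves (4). It adds to the right side of (5) the quantity
\begin{equation}
\sum_{\gamma\in\Gamma}\ell(\gamma^{-1}x)\,\ell'(\gamma^{-1}\psi),
\quad\text{where }\ell(x)=\iota\,x(g_{2})\text{ and }\ell'(\psi)=\psi(g_{1}).
\end{equation}
By parts (a) and (c) of Lemma 3.1, $\ell$ and $\ell'$ can be arbitrary linear
forms on $X$ and $\Psi_{0}$. The bilinear forms on $X\times\Psi_{0}$ make up a
free $B$-module, so each invariant one is a sum of forms (6). In particular
this holds for $\Phi-\Phi_{0}$. Multiplying $g_{0}$ by the corresponding
commutators gives the required $g$.
\end{proof}

\begin{proposition}
Given $r$ elements of $X(\chi)$, there is a modification $\chi'$ of $\chi$ such
that all of them lie in $V(K_{j}(\chi')/E)$.
\end{proposition}

\begin{proof}
By Lemma 3.3 we may assume that $X$ is free, say of rank $r+s$. The given
elements generate a submodule whose invariants have dimension at most $r$. So
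they lie in a free submodule $X_{0}$ of rank $r$. Both $X/X_{0}$ and the dual
of $\Psi_{0}$ are free of rank $s$. Hence there is a $\Gamma$-invariant form
$\Phi$ on $X\times\Psi_{0}$ with left kernel $X_{0}$. Let $\chi'$ be given by
Lemma 3.5. Then $V(K_{j}(\chi')/E)\subset X_{0}$, and equality holds by Lemma
3.2(a).
\end{proof}

It remains to assemble the layers.

\begin{teorema}
The Main Theorem holds when $n=p^{k}$.
\end{teorema}

\begin{proof}
Let $C$ and $A$ satisfy the stated conditions. Let $\Sigma$ contain $S$, the
primes above $p$, and the primes which are required to split.

\smallskip

{\it Step 1: the numbers $\alpha_{i}$.} Write $C$ as a direct sum of nontrivial
cyclic groups, generated by the classes of ideals $\fa_{i}$ of orders
$p^{a_{i}}$. Put $\fa_{i}^{p^{a_{i}}}=(\alpha_{i})$. By (A1),
$\so_{F,S}^{*}/n$ is a free $\bz/n$-module. So $A/\so_{F,S}^{*\,n}$ is the
direct sum of nontrivial cyclic groups generated by elements
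$\alpha_{i}^{n/p^{a_{i}}}$, where these further $\alpha_{i}$ are $S$-units
forming part of a basis of that module. Let $\alpha_{1},\dots,\alpha_{m}$ be
the combined list. We have $1\leq a_{i}\leq k$, and by hypothesis
$u=kr-\sum a_{i}\geq0$.

These numbers are independent in $F^{*}/p$. Indeed, suppose that
$\prod\alpha_{i}^{x_{i}}$ is a $p$-th power. Then
$\prod\fa_{i}^{x_{i}p^{a_{i}-1}}$ is principal, so $p\mid x_{i}$ for the
indices of the first kind. The same then follows for those of the second kind.

\smallskip

{\it Step 2: a first character.} We choose primes $\fq_{0},\dots,\fq_{u}$ in
succession. Let $\Sigma_{l}$ be a finite set with $C_{F,\Sigma_{l}}=0$ which
contains $\Sigma$, the supports of $\alpha_{1},\dots,\alpha_{m}$, and
$\fq_{0},\dots,\fq_{l-1}$. Let $\fq_{l}\notin\Sigma_{l}$ split completely in
$F(\mu_{n},(\so_{F,\Sigma_{l}}^{*})^{1/n})$ and in the ray class field of
$\so_{F,S}$ modulo $\fq_{0}\cdots\fq_{l-1}$. Then $\fq_{l}=(\pi_{l})$ with
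$\pi_{l}\equiv1\pmod{\fq_{0}\cdots\fq_{l-1}}$. Let $\xi_{l}$ be given by Lemma
2.3(a), and put $\chi=\sum\xi_{l}$.

This character is trivial at $\Sigma$, totally ramified at each $\fq_{l}$, and
unramified elsewhere. The $\alpha_{i}$, and the $\pi_{l'}$ with $l'\neq l$, are
$n$-th powers at $\fq_{l}$. By the product formula, $\pi_{l}$ is a local norm
at $\fq_{l}$.

We append $\pi_{1},\dots,\pi_{u}$ to the list of the $\alpha_{i}$, each with
$a_{i}=1$. The list remains independent in $F^{*}/p$, and now $\sum a_{i}=kr$.
By (A1) it is a basis of a free $\bz/n$-submodule of $F^{*}/n$. Hence
$$
V_{0}=\big\langle\alpha_{i}^{\,n/p^{a_{i}}}\big\rangle\subset F^{*}/n
$$
has order $n^{r}$. Its intersection with $H_{n}(F)$ is generated by the terms
with $i\leq m$. This intersection maps onto $C$ with kernel
$A/\so_{F,S}^{*\,n}$. By Lemmas 2.1 and 2.2, it suffices to find a cyclic
extension $K/F$ of degree $n$, split at $\Sigma$, with $V_{0}\subset V(K/F)$.

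\smallskip

{\it Step 3: distributing the layers.} Cut the sequence $1,2,\dots,kr$ into
consecutive blocks of lengths $a_{i}$, and reduce each block modulo $k$. (This
is McNaughton's wrap-around rule [12].) We get subsets $J_{i}$ of
$\{1,\dots,k\}$ with $[J_{i}]=a_{i}$, such that each $j$ lies in exactly $r$ of
them. Let $t(i,j)$ be the number of elements of $J_{i}$ which are at most $j$.

We prove by induction on $j=0,\dots,k$ that there are a character $\chi$, with
fields $K_{j}=K_{j}(\chi)$ and $K=K_{k}(\chi)$, and numbers
$\beta_{i}\in K_{j}^{*}$, with the following properties.
\begin{enumerate}
\item[(i)] $\chi$ is trivial at $\Sigma$ and totally ramified at
$\fq_{0},\dots,\fq_{u}$. The inertia group of every prime ramified in $K/F$
contains $\gal(K/K_{j})$.
\item[(ii)] $(\beta_{i})^{p^{t(i,j)}}=(\alpha_{i})$ and
$N_{K_{j}/F}(\beta_{i})=\alpha_{i}^{p^{j-t(i,j)}}$.
\item[(iii)] Each $\beta_{i}$ is a local norm from $K$ at every prime of
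$K_{j}$ above a prime ramified in $K/F$.
\end{enumerate}
For $j=0$ take the character of Step 2 and $\beta_{i}=\alpha_{i}$.

Assume (i)--(iii) for $j-1$, and put $E=K_{j-1}$. We check that
$\beta_{i}\in X(\chi)$ whenever $j\in J_{i}$. At the primes ramified in
$K_{j}/E$ this follows from (iii). Let $w$ be any other prime of $E$, lying
above a prime $v\notin S$. By (i), $v$ is unramified in $K/F$. So
$p^{a_{i}}\mid v(\alpha_{i})$. Since $t(i,j-1)<a_{i}$, (ii) shows that
$p\mid w(\beta_{i})$.

Apply Proposition 3.6 to these $r$ elements, taking for $\st$ the set of all
the $\beta_{i}$, and replace $\chi$ by the resulting modification. By the
definition of a modification, (i)--(iii) still hold for $j-1$.

If $j\in J_{i}$, we now have $\beta_{i}=N_{K_{j}/E}(\beta_{i}')$ with
$\beta_{i}'\in U(K_{j}/E)$, and then $(\beta_{i}')^{p}=(\beta_{i})$. If
$j\notin J_{i}$, put $\beta_{i}'=\beta_{i}$, whose norm to $E$ is
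$\beta_{i}^{p}$. The numbers $\beta_{i}'$ satisfy (ii) for $j$, and (i) is
clear. For (iii), note that the primes in question are totally ramified in
$K/E$. At such a prime, the local Artin symbol of $\beta_{i}'$ for $K/K_{j}$
equals that of $N_{K_{j}/E}(\beta_{i}')$ for $K/E$. The latter is trivial by
(iii) for $j-1$. This completes the induction.

For $j=k$, (ii) says that $\beta_{i}$ is an ambiguous number of $K/F$ with norm
$\alpha_{i}^{n/p^{a_{i}}}$. Thus $V_{0}\subset V(K/F)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For each $p^{k}$ exactly dividing $n$, apply Theorem 3.7 to the $p$-part of $C$
and to $A\,\so_{F,S}^{*\,p^{k}}$. This gives a cyclic extension $K_{(p)}$ of
degree $p^{k}$. Let $K$ be the compositum of these fields. Since
$[K:K_{(p)}]$ is prime to $p$, the $p$-part of $\krn j_{K/F}$ is
$\krn j_{K_{(p)}/F}$. For the same reason, the $p$-part of
$\so_{F,S}^{*}/N(\so_{K,S}^{*})$ is $\so_{F,S}^{*}/N(\so_{K_{(p)},S}^{*})$.
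Hence $K$ has the required properties.
\end{proof}

\begin{corollary}
Let $C\subset C_{F,S}$ have order prime to $[F:\bq]\,[\mu(F)]$. The least
degree of a cyclic extension of $F$ in which $C$ capitulates is the least $n$
such that $nC=0$ and $[C]$ divides $n^{r}$.
\end{corollary}

\begin{proof}
That integer is admissible, so it occurs. For the converse, apply Theorem 1.1
to the largest subextension whose degree is prime to $[\mu(F)]$. The group $C$
already capitulates there.
\end{proof}

\begin{remark}
Condition (A1) cannot be dropped. The class group of $F=\bq(\sqrt{-21})$ has
order $4$ and is generated by the primes above $2$ and $3$. In $F(\sqrt{-3})$
these are generated by $3+\sqrt{7}$ and $\sqrt{-3}$. So the kernel has order
$4$, while $n^{r}=2$.
\end{remark}

\section{Principalization in small degree}

Theorem 1.2 also requires a construction for the primes $p$ with
$\mu_{p}\subset F$. Fix such a $p$, and put $H=H_{p}(F)$. Let $Y\subset H$
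consist of the classes $a$ for which $F(a^{1/p})/F$ is unramified and split at
$S$. If $t$ is the $p$-rank of $C_{F,S}$, then $\dim H=r+t$ and $\dim Y=t$. Let
$\Sigma$ be a finite set which contains $S$ and the primes above $p$.

\begin{proposition}
Let $H'$ be a complement of $Y$ in $H$. There is a cyclic extension $K/F$ of
degree $p$, split at $\Sigma$, such that $H'\subset V(K/F)$.
\end{proposition}

\begin{proof}
By Lemma 2.1, $V(K/F)$ has order $p^{r+1}$ for any $K$ of degree $p$ split at
$S$. Suppose first that $t=0$. Take a prime $\fq\notin\Sigma$ which splits
completely in $F_{\Sigma}$. By Lemma 2.3(b), some $y\in F^{*}$ is a $p$-th
power at $\Sigma$ and has valuation prime to $p$ only at $\fq$. For
$K=F(y^{1/p})$ we have $V(K/F)\subset H\langle y\rangle$, and equality follows
by comparing orders.

Now let $t\geq1$. Choose primes $\fq_{1},\dots,\fq_{t}\notin\Sigma$ whose
Frobenius elements form a basis of $\gal(F(H^{1/p})/F(H'^{\,1/p}))$. They also
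give a basis of $\gal(F(Y^{1/p})/F)$. We choose further primes
$\fq_{1}',\dots,\fq_{t}'$ in succession, outside $\Sigma$ and distinct from all
the others. The Frobenius element of $\fq_{i}'$ in $F_{\Sigma}$ is to be the
inverse of that of $\fq_{i}$. Lemma 2.3(b) then gives $y_{i}\in F^{*}$ which is
a $p$-th power at $\Sigma$. Modulo $p$, it has valuation $1$ at $\fq_{i}$ and
$\fq_{i}'$, and $0$ elsewhere.

Write Hilbert symbols additively, and put
$$
\{a,b\}_{i}=(a,b)_{\fq_{i}}+(a,b)_{\fq_{i}'}.
$$
For $l<i$, the value $\{y_{l},y_{i}\}_{i}$ depends only on the $p$-th power
residue symbols of $y_{l}$ at $\fq_{i}$ and $\fq_{i}'$. The field
$F(y_{1}^{1/p},\dots,y_{i-1}^{1/p})$ has degree $p^{i-1}$ and is linearly
disjoint from $F_{\Sigma}$, as its ramification shows. So we may choose
$\fq_{i}'$ such that $\{y_{l},y_{i}\}_{i}$ is nonzero for $l=i-1$ and zero for
$l<i-1$. The product formula gives
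$$
\{y_{i},y_{i}\}_{i}=0,\qquad\{y_{l},y_{i}\}_{i}=\{y_{i},y_{l}\}_{l},\qquad
\{a,y_{i}\}_{i}=0\quad(a\in H).
$$
In particular, $\{y_{l},y_{i}\}_{i}\neq0$ if and only if $|l-i|=1$.

Put $y=\prod y_{i}$ and $K=F(y^{1/p})$, and let $x\in V(K/F)$. The valuations
of $x$ outside $S$ are divisible by $p$, except possibly at the $\fq_{i}$ and
$\fq_{i}'$. The product formula, applied to $x$ and the elements of $Y$, shows
that $x$ has the same valuation $m_{i}$ modulo $p$ at $\fq_{i}$ and at
$\fq_{i}'$. So $x=a\prod y_{i}^{m_{i}}$ with $a\in H$. As $x$ is a norm, and
the symbol of two units at a prime not above $p$ vanishes,
$$
0=\{x,y\}_{i}=\sum_{l\neq i}(m_{l}-m_{i})\{y_{l},y_{i}\}_{i}.
$$
Taking $i=1,2,\dots$ in turn, we find that all the $m_{i}$ are equal. Hence
$V(K/F)$ is generated by $V(K/F)\cap H$ and the norm $\pm y$ of $y^{1/p}$.

An element of $V(K/F)\cap H$ is a unit class and a local norm at each ramified
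prime $\fq_{i}$. So it is a $p$-th power there, and therefore lies in $H'$.
Comparing orders gives $V(K/F)\cap H=H'$.
\end{proof}

The proposition cannot be applied directly to given ideal classes, since their
lifts to $H$ may meet $Y$. One application of it produces enough units to
remove this difficulty.

\begin{lemma}
Let $K$ be as in Proposition {\rm4.1}. Let $K'$ be a finite extension of $K$ in
which the primes of $\Sigma$ split completely. Let $C'\subset C_{K',S}$ be a
subgroup killed by $p$, of order at most $p^{r}$. Then $C'$ capitulates in an
extension of $K'$ obtained by applying Proposition {\rm4.1} to $K'$ and the
primes above $\Sigma$.
\end{lemma}

\begin{proof}
Each $a\in H'$ is the norm of an ambiguous number $\beta$ of $K$, and
$a/\beta^{p}$ is an $S$-unit. So the image of $H'$ in $H_{p}(K')$ consists of
classes of $S$-units.

Let $Y'\subset H_{p}(K')$ be the analogue of $Y$. If $a\in H'$ is nontrivial,
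then $F(a^{1/p})/F$ is ramified at a prime above $p$ or is not split at a prime
of $S$. This persists over $K'$, because $\Sigma$ splits completely. So $H'$
maps onto a subspace of dimension $r$ of $H_{p}(K')/Y'$.

Lift a basis of $C'$ to $H_{p}(K')$. There are at most $r$ lifts. Multiplying
them in turn by suitable elements of $H'$, we can make them independent modulo
$Y'$, and this does not change their ideal classes. Extend them to a basis of a
complement of $Y'$, and apply Proposition 4.1 and Lemma 2.2.
\end{proof}

We now let $F$ be arbitrary, and let $C$ and $e_{1},\dots,e_{d}$ be as in the
Introduction. Let $w_{0}$ be the product of the primes which divide both
$e_{1}$ and $[\mu(F)]$. Let $m$ be the least integer such that
$i\,e_{i}\leq m\,r\,e_{1}$ for all $i$. Since $m\,e_{1}\leq2\,Q(C)$, the next
result contains Theorem 1.2.

\begin{teorema}
We have $\frac{1}{4}\,Q(C)\leq D(C)\leq w_{0}\,m\,e_{1}$.
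\end{teorema}

\begin{proof}
{\it The upper bound.} Write $e_{1}=p_{1}\cdots p_{s}$ as a product of primes,
ordered so that every $e_{i}$ is one of the numbers
$n_{l}=p_{l+1}\cdots p_{s}$. Put $C_{l}=n_{l}C$, so that $C_{0}=0$ and
$C_{s}=C$. The group $C_{l}/C_{l-1}$ is killed by $p_{l}$. Its rank is at most
the number $i$ of invariant factors which are multiples of $n_{l-1}$. For this
$i$ we have $i\,n_{l-1}\leq i\,e_{i}\leq m\,r\,e_{1}$. Hence
\begin{equation}
{\rm rank}(C_{l}/C_{l-1})\leq r_{l},\qquad
\text{where }r_{l}=r\,m\,p_{1}\cdots p_{l-1}.
\end{equation}
Let $p_{s+1},\dots,p_{s'}$ be the primes dividing $w_{0}$.

Let $\Sigma$ contain $S$ and the primes dividing $e_{1}$. For each
$p\mid e_{1}$ with $\mu_{p}\not\subset F$, let it also contain a prime which
does not split completely in $F(\mu_{p})$. We build a tower
$F\subset K_{0}\subset\dots\subset K_{s'}$ in which $\Sigma$ splits completely,
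with $K_{0}/F$ cyclic of degree $m$ and $K_{l}/K_{l-1}$ cyclic of degree
$p_{l}$. For $p\mid e_{1}$, a field of such a tower contains $\mu_{p}$ only if
$F$ does. For $1\leq l\leq s$, the field $K_{l-1}$ has $r_{l}$ primes above
$S$. The field $K_{0}$ is provided by Lemma 2.3(a).

Suppose that $p=p_{l}$ does not divide $w_{0}$. We arrange that the $p$-part of
$C_{l}$ capitulates in $K_{l}$. By induction, the $p$-part of $C_{l-1}$
capitulates in $K_{l-1}$. So, by (7), the image in $C_{K_{l-1},S}$ of the
$p$-part of $C_{l}$ is killed by $p$ and has rank at most $r_{l}$. The integer
$p$ is admissible for $K_{l-1}$, and the Main Theorem provides $K_{l}$.

Suppose that $p$ divides $w_{0}$. Let $l_{1}<\dots<l_{a+1}$ be the indices with
$p_{l}=p$, so that $l_{a}\leq s<l_{a+1}$. Each of these steps will come from
Proposition 4.1. At step $l_{1}$ we use any complement. For $1\leq b\leq a$, we
arrange that the $p$-part of $C_{l_{b}}$ capitulates in $K_{l_{b+1}}$. By
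induction, the $p$-part of $C_{l_{b}-1}$ capitulates in $K_{l_{b}}$. So the
image of the $p$-part of $C_{l_{b}}$ in the class group of $K_{l_{b+1}-1}$ is
killed by $p$ and has rank at most $r_{l_{b}}$. Lemma 4.2, applied with
$K_{l_{b}}/K_{l_{b}-1}$ in the role of $K/F$, provides $K_{l_{b+1}}$.

Thus $C$ capitulates in $K_{s'}$, which has degree $w_{0}\,m\,e_{1}$ over $F$.

\smallskip

{\it The lower bound.} Let $F=K_{0}\subset\dots\subset K_{s}=K$ be a tower of
cyclic extensions of prime degree in which $C$ capitulates. Put $D=[K:F]$.
Taking norms shows that $e_{1}\mid D$.

Fix $i$, and let $l$ be the largest index with $e_{i}\mid[K:K_{l}]$. Put
$p=[K_{l+1}:K_{l}]$. The group $C$ contains a copy of $(\bz/e_{i})^{i}$.
Multiplying it by $[K:K_{l+1}]$ gives a group isomorphic to $(\bz/p)^{i}$.
Taking norms from $K$ to $K_{l+1}$ shows that this group capitulates in
$K_{l+1}$. Theorem 1.1, applied to each step up to $K_{l+1}$, gives
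$$
i\leq\sum_{b=0}^{l}\big(r\,[K_{b}:F]+1\big)\leq4r\,[K_{l}:F]
\leq\frac{4rD}{e_{i}}.
$$
Hence $D\geq Q(C)/4$.
\end{proof}

When the exponent is fixed, no other kind of extension does substantially
better.

\begin{corollary}
Let $C$ have exponent $e$ and rank $d\geq1$. The least degree $D$ of an
arbitrary extension of $F$ in which $C$ capitulates satisfies
$$
\max\Big(e,\frac{d}{r+1}\Big)\ \leq\ D\ \leq\
w_{0}\,e\,\Big\lceil\frac{d}{r}\Big\rceil.
$$
\end{corollary}

\begin{proof}
The upper bound follows from Theorem 4.3, since $m\leq\lceil d/r\rceil$. Let
$C$ capitulate in an extension $K$ of degree $D$. Then $e\mid D$. Let $p$ be a
prime dividing $e_{d}$. The preimage in $H_{p}(F)$ of the $p$-torsion of $C$
has dimension at least $d$. Its image in $K^{*}/p$ lies in
$\so_{K,S}^{*}/p$, which has dimension at most $rD$. By Kummer theory over
$F(\mu_{p})$, the order of the kernel of $F^{*}/p\ra K^{*}/p$ divides $D$. So
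$d\leq rD+\log_{2}D\leq(r+1)D$.
\end{proof}

For instance, let $F$ be a quadratic field in which $t$ rational primes ramify.
The $2$-torsion of its class group has rank at most $t-1$, so it capitulates in
an extension of degree less than $4t$. The narrow genus field has degree
$2^{t-1}$ over $F$.

\section{Concluding remarks}

We have not classified the kernels of cyclic extensions whose degree is not
admissible. Remark 3.9 shows that the answer must change when (A1) fails.
Condition (A2) enters only through Lemma 3.1(c), and we do not know whether it
is necessary. Nor do we know whether extensions that are not towers of cyclic
extensions can have degree much smaller than $Q(C)$ when the exponent and the
rank of $C$ are both large. Our extensions are ramified at several auxiliary
primes, so our results do not address the conjecture of Gras [8] on
capitulation in $F(\mu_{\ell})$ for a single prime $\ell$.

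It is natural to ask for the analogue of the Main Theorem for the
N\'eron--Raynaud class groups of tori studied in [6]. Our proof relies on (3),
where the product formula determines the one symbol at the auxiliary prime that
we cannot choose by Chebotarev's theorem. Over the splitting field of a torus
there are several such symbols, and the product formula determines only their
sum.

\begin{thebibliography}{99}

\bibitem{1} R.J. Bond, {\it Capitulation in abelian extensions of number
fields}, Acta Arith. {\bf 179} (2017), no.~3.

\bibitem{2} S. Bosca, {\it Principalization of ideals in abelian extensions of
number fields}, with an appendix by G. Gras and J.-F. Jaulent, Int. J. Number
Theory {\bf 5} (2009), 527--539.

\bibitem{3} C. Chevalley, {\it Sur la th\'eorie du corps de classes dans les
corps finis et les corps locaux}, J. Fac. Sci. Univ. Tokyo {\bf 2} (1933),
365--476.

\bibitem{4} Ph. Furtw\"angler, {\it Beweis des Hauptidealsatzes f\"ur die
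Klassenk\"orper algebraischer Zahlk\"orper}, Abh. Math. Sem. Univ. Hamburg
{\bf 7} (1929), 14--36.

\bibitem{5} C.D. Gonz\'alez-Avil\'es, {\it Capitulation, ambiguous classes and
the cohomology of the units}, J. Reine Angew. Math. {\bf 613} (2007), 75--97.

\bibitem{6} C.D. Gonz\'alez-Avil\'es, {\it Chevalley's ambiguous class number
formula for an arbitrary torus}, Math. Res. Lett. {\bf 15} (2008), 1149--1165.

\bibitem{7} G. Gras, {\it Principalisation d'id\'eaux par extensions absolument
ab\'eliennes}, J. Number Theory {\bf 62} (1997), 403--421.

\bibitem{8} G. Gras, {\it Algebraic norms and capitulation of $p$-class groups
in ramified cyclic $p$-extensions}, arXiv:2211.12279.

\bibitem{9} K.W. Gruenberg and A. Weiss, {\it Capitulation and transfer
kernels}, J. Th\'eor. Nombres Bordeaux {\bf 12} (2000), 219--226.

\bibitem{10} M. Kurihara, {\it On the ideal class groups of the maximal real
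subfields of number fields with all roots of unity}, J. Eur. Math. Soc. {\bf 1}
(1999), 35--49.

\bibitem{11} B. Mazur and K. Rubin, {\it Ranks of twists of elliptic curves and
Hilbert's tenth problem}, Invent. Math. {\bf 181} (2010), 541--575.

\bibitem{12} R. McNaughton, {\it Scheduling with deadlines and loss functions},
Management Sci. {\bf 6} (1959), 1--12.

\bibitem{13} A. Morgan and A.N. Skorobogatov, {\it Hasse principle for
intersections of two quadrics via Kummer surfaces}, arXiv:2407.16459.

\bibitem{14} A. Morgan and A. Smith, {\it The Cassels--Tate pairing for finite
Galois modules}, arXiv:2103.08530.

\bibitem{15} L. R\'edei, {\it Ein neues zahlentheoretisches Symbol mit
Anwendungen auf die Theorie der quadratischen Zahlk\"orper I}, J. Reine Angew.
Math. {\bf 180} (1939), 1--43.

\bibitem{16} B. Schmithals, {\it Kapitulation der Idealklassen und
Einheitenstruktur in Zahlk\"orpern}, J. Reine Angew. Math. {\bf 358} (1985),
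43--60.

\bibitem{17} A. Smith, {\it The distribution of $\ell^{\infty}$-Selmer groups
in degree $\ell$ twist families I}, arXiv:2207.05674.

\bibitem{18} H. Suzuki, {\it A generalization of Hilbert's theorem 94}, Nagoya
Math. J. {\bf 121} (1991), 161--169.

\bibitem{19} J. Tate, {\it Global class field theory}, in: Algebraic Number
Theory (J.W.S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967,
162--203.

\bibitem{20} J. Neukirch, A. Schmidt and K. Wingberg, {\it Cohomology of Number
Fields}, 2nd ed., Springer, 2008.

\end{thebibliography}

\end{document}
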